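\documentclass[aps,amsfonts,amsmath,prd,preprint,nofootinbib]{revtex4}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\im}{Im}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}

\begin{document}

\title{The nonlinear decay of excited Domain Wall Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlinear stage of the parametric instability that transfers energy from the internal mode of a domain wall string to its wiggles. We consider a weak excitation of finite length on an infinite string in the $(2+1)d$ $\phi^4$ model. We prove, with an error bound that includes radiation into the bulk, that the field theory reduces in this regime to the integrable three-wave equations. This allows us to follow the instability to its end. An excitation with amplitude profile $\hat A(y)\geq 0$ is unstable only if $\int \hat A\,dy$ exceeds $2^{21/4}/9\approx 4.23$ in dimensionless units, and this threshold is sharp. Above it, a small generic perturbation makes the string emit two trains of wiggles with total energy $(4096\sqrt2/27\pi^2)\sum_j\Gamma_j$, where $\Gamma_j$ are the linear growth rates. The excitation left behind is linearly stable, and for a long uniform segment it holds a vanishing fraction of the initial energy. The fraction radiated into the bulk during the process vanishes with the amplitude. We also obtain the internal energy deposited by a collision of resonant wiggles to all orders in their pulse areas, and we comment on the extension to cosmic strings.
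\end{abstract}

\maketitle

\section{Introduction}

Strings and walls that arise as solitons of a field theory have an internal structure. Besides the Goldstone modes that describe their wiggles, many of them carry massive modes bound to the core. The simplest example is the domain wall of the $\phi^4$ model in $2+1$ dimensions, the domain wall string, whose thickness can oscillate in the so-called shape mode. The frequency of this mode lies below the mass gap, so it radiates only through nonlinear effects. A uniform excitation of amplitude $\hat A$ needs a time of order $\hat A^{-2}$ to decay in this way \cite{Manton,Exciting}. Long lived excitations of the core have been proposed as a reason for the different behaviour of cosmic string loops in field theory and in Nambu-Goto simulations \cite{Hindmarsh}, so it is important to know what ends their life.

Radiation is not the only channel. Braden, Bond and Mersini-Houghton observed that a planar shape mode pumps transverse fluctuations of a wall \cite{Braden}. Blanco-Pillado, Jim\'enez-Aguilar, Queiruga and Urrestilla \cite{DWS} identified this effect on domain wall strings as a parametric resonance with wiggles of half the shape mode frequency. They described it with a truncation to a few mode amplitudes and with lattice simulations in a periodic box, where the energy moves back and forth between the two sectors. The instability has since been found for axionic \cite{Axionic} and local strings \cite{Curvature,Vector}, and traced to a coupling of the internal modes to the worldsheet curvature \cite{Effective,Curvature,Worldsheet}. The most recent of these studies gives the linear growth rates of homogeneous excitations and the response of the internal modes to colliding waves \cite{Worldsheet}. On the mathematical side, Chen and Yang have proved that all the internal energy is eventually radiated if the perturbation is small and odd across the wall \cite{ChenYang}. That symmetry forbids wiggles, and with them the instability.

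To our knowledge, all the existing treatments of the instability start from an excitation that is uniform or periodic along the string. An excitation produced by a local event has a finite length, and the wiggles it amplifies escape from it at the speed of light. It is then unclear whether there is an instability at all, how much energy it removes, and whether that energy comes back.

In this paper we answer these questions for weak excitations. We prove that the full field equation, with no modes discarded, is approximated by the three-wave resonant interaction equations for long enough to complete the decay. We then determine the final state of these equations for arbitrary smooth initial envelopes of compact support. Together, these results give a threshold and a closed formula for the energy released by the field theory soliton.

The three-wave equations are a classical integrable system \cite{ZM,Kaup}. Kaup, Reiman and Bers \cite{KRB} showed, in the context of plasmas and optics, that a pump above an area threshold decays by handing its solitons to the other two waves, and they related the final scattering data to those of initially separated packets. We do not claim that picture as new. Our contribution is to prove that it governs the domain wall string, and to extract its consequences there. We also give an elementary proof of the final state for overlapping packets, which is the case needed for a seeded instability. Detailed long time asymptotics of the three-wave system have been studied by Riemann-Hilbert methods \cite{YangFan}, which we will not need. All our results are analytic.

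The paper is arranged as follows. Section II introduces the model and divides the energy among its excitations. In Section III we derive the envelope equations and state their accuracy. In Section IV we find the threshold and the final state. Section V translates these results to the string and works out several examples. We conclude with a discussion of cosmic strings. The longer proofs are in the appendices.

\section{The domain wall string and the energy of its excitations}

\subsection{The model and its spectrum}

We use the dimensionless variables of \cite{DWS}, in which the field equation is
\beq
\label{eom}
\cN[\phi]\equiv\phi_{tt}-\phi_{xx}-\phi_{yy}+\phi(\phi^2-1)=0~.
\eeq
The straight string along the $y$ axis is $\phi_K=\tanh(x/\sqrt2)$, with tension $\mu=2\sqrt2/3$. Its linear perturbations are controlled by the operator
\beq
L=-\pa_x^2+3\phi_K^2-1=D^\dagger D~,\qquad D=\pa_x+\sqrt2\,\phi_K~.
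\eeq
This operator has a continuous spectrum $[2,\infty)$ and two normalized bound states,
\beq
f_0=\frac{\phi_K'}{\sqrt\mu}~,\qquad
f_1=\Big(\frac{3\sqrt2}{4}\Big)^{1/2}\tanh\frac{x}{\sqrt2}\,\sech\frac{x}{\sqrt2}~,
\eeq
with eigenvalues $0$ and $\omega_s^2=3/2$. They are the zero mode and the shape mode.

We write $\langle\cdot,\cdot\rangle$ for the $L^2$ product in the transverse direction and $\|\cdot\|$ for the $L^2$ norm on the plane. By a smooth solution we mean one for which $\phi-\phi_K$ and $\phi_t$ belong to every Sobolev space. Such solutions exist for all times.

\subsection{Dividing the energy}

Following Bogomolny \cite{Bogomolny}, the conserved energy in excess of the straight string is a sum of squares,
\beq
\label{U}
E=\frac12\|U\|^2~,\qquad U=(\phi_t,\phi_y,\cB)~,\qquad \cB=\phi_x-\frac{1-\phi^2}{\sqrt2}~.
\eeq
We show in Appendix \ref{app-position} that for small $E$ the string has a well defined position $\psi(t,y)$, fixed by
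\beq
\label{frame}
\phi=\phi_K(z)+v(t,z,y)~,\qquad z=x-\psi(t,y)~,\qquad \langle v,f_0\rangle=0~,
\eeq
with $v$ small. A tilde will indicate that a function of $(t,x,y)$ has been expressed in terms of $(t,z,y)$. We define the energies in wiggles and in the shape mode by
\begin{align}
E_w&=\frac12\int dy\,\Big[\langle\widetilde{\phi_t},f_0\rangle^2+\langle\widetilde{\phi_y},f_0\rangle^2\Big]~,\\
E_s&=\frac12\int dy\,\Big[\langle\widetilde{\phi_t},f_1\rangle^2+\langle\widetilde{\phi_y},f_1\rangle^2+\omega_s^{-2}\langle\widetilde{\cB},Df_1\rangle^2\Big]~.
\end{align}
They come from mutually orthogonal projections of $\widetilde U$, and at linear order they are the usual energies of the two modes. The remainder, $E_r=E-E_w-E_s\geq0$, contains the radiation.

\section{Envelope equations from field theory}

\subsection{The resonant triad}

A shape mode at rest resonates with two opposite wiggles of frequency and wavenumber $\kappa=\omega_s/2$. If its amplitude is of order $\eps$, the wiggles grow on a time scale $1/\eps$, during which they travel a distance $1/\eps$. Growth and escape therefore compete for excitations of that length. We introduce $T=\eps t$ and $Y=\eps y$, and we consider
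\beq
\label{ansatz}
\phi\approx\phi_K+\eps\chi_1~,\qquad \chi_1=\cA f_1(x)+\cD f_0(x)~,
\eeq
with
\beq
\label{AD}
\cA=\frac{i}{g}\,a\,e^{-i\omega_st}+{\rm c.c.}~,\qquad
\cD=\frac2g\Big[u\,e^{-i\kappa(t-y)}+w\,e^{-i\kappa(t+y)}\Big]+{\rm c.c.}
\eeq
The envelopes $a,u,w$ are complex functions of $(T,Y)$. The constant $g$ is
\beq
\label{g}
g=\frac{6C_2}{\omega_s}=\frac{9\pi}{32\cdot2^{1/4}}\approx0.743~,\qquad
C_2=\int dx\,\phi_Kf_0^2f_1=\frac{3\sqrt3\,\pi}{64\cdot2^{3/4}}~,
\eeq
where $C_2$ is the cubic coupling of \cite{DWS}. The physical amplitude of the shape mode is $\hat A=2\eps|a|/g$.

At order $\eps^2$, Eq.~(\ref{eom}) contains the slow derivatives of the envelopes and the source $3\phi_K\chi_1^2$. The $f_1$ component of the harmonic $e^{-i\omega_st}$ and the $f_0$ component of the harmonic $e^{-i\kappa(t-y)}$ cannot be absorbed by a correction to the field. They vanish if
\beq
\frac{2\omega_s}{g}\,a_T+\frac{24C_2}{g^2}\,uw=0~,\qquad
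-\frac{4i\kappa}{g}(u_T+u_Y)+\frac{12iC_2}{g^2}\,a\bar w=0~,
\eeq
and there is a similar condition for the left-moving wave. Using Eq.~(\ref{g}) we obtain
\beq
\label{3w}
a_T=-2uw~,\qquad u_T+u_Y=a\bar w~,\qquad w_T-w_Y=a\bar u~.
\eeq

We always take smooth initial envelopes $(a_0,u_0,w_0)$ supported inside an interval $(-\ell,\ell)$. In Appendix \ref{app-envelopes} we show that the solution is global and uniformly bounded, and that
\beq
\label{support}
a=w=0\quad{\rm for}\ Y\geq\ell~,\qquad a=u=0\quad{\rm for}\ Y\leq-\ell~.
\eeq
We also show that, as $T\to\infty$, $a$ converges to a bounded profile $a_\infty$ while $u$ and $w$ tend to zero, all in $L^2(-\ell,\ell)$.

\subsection{Validity of the envelope description}

Error bounds for envelope equations are a well developed subject \cite{SU}, but two features of our problem need care. The energy does not control the displacement of the string, only its derivatives. In addition, some of the quadratic harmonics lie in the continuum and radiate. We handle both by comparing the vector $U$, rather than the field, in the frame of the string. The ansatz predicts for it
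\beq
\label{U0}
U_0=\eps\,\big(\cA_tf_1+\cD_tf_0\,,\ \cA_yf_1+\cD_yf_0\,,\ \cA\,Df_1\big)~,
\eeq
whose norm is of order $\eps^{1/2}$. In Appendix \ref{app-proof} we prove the following.

\medskip
\noindent{\bf Result 1.} {\it Fix the initial envelopes. There are positive constants $C$, $c$ and $\eps_0$, depending only on them and with $Cc<1/2$, with this property. Let $\eps<\eps_0$, and let $\phi$ be a smooth solution of Eq.~(\ref{eom}) whose initial data $(\phi,\phi_t)$ differ from those of $\phi_K+\eps\chi_1$ by at most $\eps$ in $H^1\times L^2$. Then, for $0\leq T\leq c\log(1/\eps)$,
\beq
\label{error}
\|\widetilde U-U_0\|\leq C\eps\,e^{CT}~,
\eeq
and the energies satisfy
\begin{gather}
\Big|E_s-\eps E_*\!\int|a|^2dY\Big|+\Big|E_w-\eps E_*\!\int(|u|^2+|w|^2)dY\Big|\leq C\eps^{3/2}e^{CT}~,\label{energies}\\
E_r\leq C\eps^2e^{CT}~,\qquad{\rm where}\quad E_*=\frac{2\omega_s^2}{g^2}=\frac{1024\sqrt2}{27\pi^2}~.\label{Er}
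\end{gather}}

The total energy is of order $\eps$, so the relative errors tend to zero with $\eps$ throughout this interval. Since the interval grows without bound in terms of $T$, the late time behaviour of Eqs.~(\ref{3w}) is realized in the field theory. No symmetry is imposed on the solution.

\section{The instability and its final state}

\subsection{A threshold for localized excitations}

Any profile $a_0(Y)$ with $u=w=0$ is a static solution of Eqs.~(\ref{3w}). Its perturbations of the form $(u,\bar w)=e^{-i\lambda T}(F,G)$ obey
\beq
\label{ZS}
F'=i\lambda F+a_0G~,\qquad G'=-i\lambda G-\bar a_0F~,\qquad F(-\ell)=G(\ell)=0~,
\eeq
where the boundary conditions say that no wiggles come in from outside. This is the Zakharov-Shabat eigenvalue problem \cite{ZS}. Each eigenvalue $\lambda_j$ in the upper half plane is an unstable mode, with growth rate
\beq
\Gamma_j=\eps\im\lambda_j
\eeq
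in the original time $t$.

The existence of such modes is controlled by the area
\beq
\theta=\int|a_0|\,dY=\frac g2\int\hat A(y)\,dy~.
\eeq
There are none if $\theta\leq\pi/2$, and there is at least one if $\theta>\pi/2$ and $a_0$ has constant phase. This is a known property of Eq.~(\ref{ZS}) \cite{KRB,KS}, and we recall the proof in Appendix \ref{app-scattering}. For the string, the threshold is therefore
\beq
\label{threshold}
\int\hat A(y)\,dy=\frac\pi g=\frac{2^{21/4}}{9}\approx4.23~.
\eeq

We will need one more fact about Eq.~(\ref{ZS}), with a general bounded potential $q$ supported in $[-\ell,\ell]$ in place of $a_0$. Let $(\beta_q,\,e^{-2i\lambda\ell}\alpha_q)$ be the lower row of its transfer matrix from $-\ell$ to $\ell$. The eigenvalues are the zeros of $\alpha_q(\lambda)$, and the trace formula reads
\beq
\label{trace}
\int|q|^2dY=-\frac1\pi\int_{-\infty}^{\infty}\log\big(1-|\beta_q|^2\big)\,d\lambda+4\sum_{\im\lambda_j>0}\im\lambda_j~,
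\eeq
with zeros counted with multiplicity (see \cite{ZS} and Appendix \ref{app-scattering}).

\subsection{The excitation left on the string}

Eqs.~(\ref{3w}) are equivalent to the condition $\mathcal X_T-\mathcal V_Y+[\mathcal X,\mathcal V]=0$ for the Zakharov-Manakov pair \cite{ZM,Kaup}
\beq
\label{Lax}
\mathcal X=\begin{pmatrix}i\lambda&u&a\\-\bar u&0&w\\-\bar a&-\bar w&-i\lambda\end{pmatrix}~,\qquad
\mathcal V=\begin{pmatrix}0&-u&0\\ \bar u&i\lambda&w\\0&-\bar w&0\end{pmatrix}~.
\eeq
Let $M(T,\lambda)$ be the transfer matrix of $\Psi_Y=\mathcal X\Psi$ from $-\ell$ to $\ell$, and let $(r_1,r_2,r_3)$ be its last row. These are entire functions of $\lambda$. Their values at $T=0$ determine the final energy of the shape mode.

\medskip
\noindent{\bf Result 2.} {\it The unstable eigenvalues of $a_\infty$ are exactly the common zeros $\lambda_*$ of $r_2(0,\lambda)$ and $r_3(0,\lambda)$ in the upper half plane, with their common multiplicity. Moreover,
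\beq
\label{final}
\int|a_\infty|^2dY=-\frac1\pi\int_{-\infty}^\infty\log\big(1-|r_1(0,\lambda)|^2\big)\,d\lambda+4\sum_{\lambda_*}\im\lambda_*~.
\eeq}

To prove this, we note that the compatibility condition gives $M_T=\mathcal V(\ell)M-M\mathcal V(-\ell)$. By Eq.~(\ref{support}), the last row of $\mathcal V(\ell)$ vanishes, and so does the first column of $\mathcal V(-\ell)$. Writing $w_-=w(T,-\ell)$ for the outgoing left-moving wave, we find
\beq
\label{rows}
\pa_Tr_1=0~,\qquad \pa_Tr_2=-i\lambda r_2+\bar w_-r_3~,\qquad \pa_Tr_3=-w_-r_2~.
\eeq
Thus $r_1$ is conserved, and
\beq
\label{monotone}
\pa_T\big(|r_2|^2+|r_3|^2\big)=2\im\lambda\;|r_2|^2~.
\eeq

As $T\to\infty$ the entries of $\mathcal X$ converge in $L^1(-\ell,\ell)$. The row $(r_1,r_2,r_3)$ therefore converges, uniformly on compact sets of $\lambda$, to $(\beta_{a_\infty},0,e^{-2i\lambda\ell}\alpha_{a_\infty})$. It follows that $\beta_{a_\infty}=r_1(0,\lambda)$ and that, for $\im\lambda>0$,
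\beq
|e^{-2i\lambda\ell}\alpha_{a_\infty}(\lambda)|^2\geq|r_2(0,\lambda)|^2+|r_3(0,\lambda)|^2~.
\eeq
A zero of $\alpha_{a_\infty}$ of order $k$ is then a zero of both $r_2(0,\cdot)$ and $r_3(0,\cdot)$ of order at least $k$. Conversely, Eqs.~(\ref{rows}) are linear and homogeneous in $(r_2,r_3)$, so a common zero of order $k$ persists for all $T$ and survives in the limit. This proves the first claim. Eq.~(\ref{final}) is the trace formula (\ref{trace}) for $a_\infty$.

In particular, the string is left in a linearly stable state unless the two functions $r_2$ and $r_3$ happen to share a zero.

\section{Energy transfer on the string}

\subsection{A sum rule for the released energy}

Let us now seed the instability with small wiggles, taking initial envelopes $(a_0,\sigma u_0,\sigma w_0)$ with $\sigma\ll1$. We assume that $\alpha_{a_0}$ has no real zeros, which means that no mode is exactly at threshold. If $(F_j,G_j)$ are the unstable eigenfunctions, the linearized equations imply that
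\beq
\label{overlap}
m_j=\int\big(G_ju+F_j\bar w\big)\,dY
\eeq
evolves as $e^{-i\lambda_jT}$. We call the seed generic if $m_j\neq0$ at $T=0$ for every $j$.

\medskip
\noindent{\bf Result 3.} {\it For a generic seed, the solutions of the field theory described in Result 1 satisfy
\beq
\label{limit}
\lim_{\sigma\to0}\ \lim_{T\to\infty}\ \lim_{\eps\to0}\ \frac{E_s(0)-E_s(T/\eps)}{\eps}=4E_*\sum_j\im\lambda_j~.
\eeq
For any other seed, the right hand side is an upper bound on the limit superior. The released energy is carried by wiggles, half in each direction, and for small $\sigma$ a generic seed leaves a linearly stable excitation.}
\medskip

The proof is in Appendix \ref{app-scattering}. The idea is that $r_2(0,\lambda_j)=-\sigma m_j+O(\sigma^2)$, so a generic seed removes all the common zeros in Eq.~(\ref{final}) while hardly changing the integral. The two inner limits can also be taken together, along any $T\to\infty$ with $T\leq c\log(1/\eps)$.

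In terms of the physical growth rates, the energy released at leading order is
\beq
\label{sumrule}
\boxed{\ \Delta E=\frac{4096\sqrt2}{27\pi^2}\,\sum_j\Gamma_j\approx21.7\,\sum_j\Gamma_j~.\ }
\eeq
The outcome of the nonlinear evolution is thus fixed by the linear spectrum, and it does not depend on the shape of the seed. Below the threshold (\ref{threshold}) the sum is empty and the excitation keeps its energy on this time scale.

The transfer takes a time of order $\hat A^{-1}$ for a fixed relative size of the seed, to be compared with the radiative time $\hat A^{-2}$. By Eq.~(\ref{Er}), the fraction of the energy radiated meanwhile is at most of order $\hat A$. The enhanced radiation reported in \cite{DWS} at finite amplitude is compatible with this bound, but for weak excitations it is a subleading effect.

\subsection{Bell-shaped and uniform excitations}

The following two profiles are not smooth and compactly supported. They can be approximated by such profiles in $L^1\cap L^2$, and away from thresholds this changes the energy and the sum of the eigenvalues by arbitrarily small amounts.

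Consider first $\hat A=\hat A_0\sech(y/d)$, and set $\eps=1/d$. Then $a_0=\nu\sech Y$ up to a phase, with $\nu=g\hat A_0d/2$. The eigenvalues are $\lambda_j=i(\nu+\frac12-j)$ for $j=1,\dots,n$, where $n$ is the integer nearest to $\nu$ \cite{SY}. Since $\int|a_0|^2dY=2\nu^2$ and $4\sum_j\im\lambda_j=4n\nu-2n^2$, we find
\beq
\frac{E_s^{\rm final}}{E_s^{\rm initial}}=\Big(1-\frac n\nu\Big)^2~.
\eeq
For integer $\nu$ the conversion is complete. As a check, the case $\nu=1$ corresponds to the elementary soliton decay \cite{ZM}
\beq
(a,u,w)=\frac{\big(2\,,\ e^{(T+Y)/2}\,,\ e^{(T-Y)/2}\big)}{2\cosh Y+e^T}~,
\eeq
in which $a=\sech Y$ turns into two pulses with $\int|u|^2dY=\int|w|^2dY=1$.

Consider next a uniform excitation of amplitude $\hat A$ on a segment of length $d$. This is the localized version of the homogeneous state of \cite{DWS}, whose Mathieu growth rate is $\Gamma=g\hat A/2$. The area is $\theta=\Gamma d$, and we show in Appendix \ref{app-scattering} that
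\beq
\label{box}
\frac{E_s^{\rm final}}{E_s^{\rm initial}}=\frac{2-4/\pi+o(1)}{\Gamma d}\qquad{\rm as}\ \ \Gamma d\to\infty~.
\eeq
However long the segment is, it keeps only the energy that was initially stored in a length $0.73/\Gamma$. The recurrences found in a periodic box do not occur here, because the wiggles leave the excited region for good.

The two examples also show that the effect occurs at arbitrarily small energy. Lowering $\eps$ at fixed envelope reduces the energy but leaves the area unchanged. The conclusion of \cite{ChenYang}, that the internal energy ends up in the bulk, should therefore not be expected without their symmetry assumption.

\subsection{Exciting the internal mode with colliding wiggles}

It was found numerically in \cite{DWS} that colliding wave packets excite the shape mode when their frequency is close to $\omega_s/2$. Result 2 gives the size of this effect. Take $a_0=0$, with the support of $u_0$ to the left of that of $w_0$. The matrix $M$ is then a product of two $2\times2$ blocks, each of which is a Zakharov-Shabat transfer matrix with spectral parameter $k=\lambda/2$. Up to exponential factors that have unit modulus for real $k$,
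\beq
(r_1,r_2,r_3)=\big(\beta_{w_0}\beta_{u_0}\,,\ \beta_{w_0}\alpha_{u_0}\,,\ \alpha_{w_0}\big)~.
\eeq
The functions $\alpha_{w_0}$ and $\beta_{w_0}$ cannot vanish together, so the common zeros of $r_2$ and $r_3$ are the eigenvalues $k_*$ shared by the two packets. The deposited energy is, at leading order,
\beq
\label{collision}
E_s=\eps E_*\Big[-\frac2\pi\int_{-\infty}^\infty\log\big(1-|\beta_{u_0}(k)|^2|\beta_{w_0}(k)|^2\big)\,dk+8\sum_{k_*}\im k_*\Big]~.
\eeq
This is the string counterpart of the two-pump relations of \cite{KRB}. For packets of small area, $\beta$ reduces to a Fourier transform and Eq.~(\ref{collision}) gives the forced oscillator result. For larger areas it includes the depletion of the wiggles and the decay of the shape mode back into them. Unless the packets share an eigenvalue, the excitation they leave behind is linearly stable, no matter how large their areas are.

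\section{Conclusions and outlook for cosmic strings}

We have followed the parametric instability of a domain wall string through its nonlinear stage, starting from the field equation and keeping control of the errors. A localized excitation is unstable only above the threshold (\ref{threshold}). It then emits the energy (\ref{sumrule}) in the form of wiggles and settles into a linearly stable remnant. For weak excitations, this process is faster than radiation by one power of the amplitude.

Our results are asymptotic in the amplitude and concern a straight infinite string in flat space. They hold up to times of order $\eps^{-1}\log(1/\eps)$. They do not describe the later spreading and radiation of the remnant, or a loop on which the emitted wiggles return. We have not determined how large the amplitude can be before the corrections matter, which is a natural question for lattice simulations.

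The derivation of Eqs.~(\ref{3w}) uses only a massive mode with a cubic coupling to two Goldstone modes, so it applies formally to other strings. For planar motion of the critical Abelian-Higgs string, the effective action of \cite{Worldsheet} has a shape mode of mass $\omega_b\approx0.882$ coupled to the Ricci scalar with strength $\kappa_S\approx1.20$, in units where the tension is $\pi$. Their homogeneous growth rate corresponds to $g=\kappa_S\omega_b^3/2\pi\approx0.131$. This predicts a threshold $\pi/g\approx24$ for the integrated amplitude, and a sum rule with coefficient $8\omega_b^2/g^2$ in the same normalization. We have not proved the analogue of Result 1 for that model.

If the same picture holds for cosmic strings, long stretches of coherent excitation should quickly turn into wiggles with wavelengths comparable to the string thickness, while excitations below threshold should survive much longer. The integrated amplitude of the excitations produced at formation or at intercommutations would then be the quantity to measure in a network simulation.

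\appendix

\section{Bounds and late time limit of the envelopes}
\label{app-envelopes}

Eqs.~(\ref{3w}) have a local smooth solution, obtained by integrating along characteristics, which continues as long as it stays bounded. It obeys the conservation laws
\beq
\label{MR}
\pa_T\big(|a|^2+2|u|^2\big)+2\pa_Y|u|^2=0~,\qquad
\pa_T\big(|a|^2+2|w|^2\big)-2\pa_Y|w|^2=0~.
\eeq
We call $N_+$ and $N_-$ the corresponding conserved integrals.

The second law shows that the integral of $|a|^2+2|w|^2$ over $Y>\ell$ cannot increase. It vanishes initially, so it vanishes always. This and the mirror argument prove Eq.~(\ref{support}).

Integrating Eqs.~(\ref{MR}) over a half line with a fixed end point $Y$ gives
\beq
\label{flux}
2\int|u(T,Y)|^2dT\leq N_+~,\qquad 2\int|w(T,Y)|^2dT\leq N_-~.
\eeq
Hence $\int|a_T|\,dT\leq\sqrt{N_+N_-}$ for every $Y$, and $a$ is bounded. Integrating the second law over $Y>Y_0+T$ gives $\int(|a|^2+4|w|^2)\,dT\leq N_-$ along the line $Y=Y_0+T$. Since $4|aw|\leq|a|^2+4|w|^2$, we obtain $|u|\leq\sup|u_0|+N_-/4$. In the same way, $|w|\leq\sup|w_0|+N_+/4$. The solution is therefore global and uniformly bounded.

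The $k$-th derivatives of the envelopes solve linear transport equations with bounded coefficients, whose sources are polynomials in lower derivatives. By induction they are bounded by $C_ke^{C_kT}$.

Since $a_T$ is integrable in time, $a$ converges pointwise to some $a_\infty$, and by dominated convergence it converges in $L^2$. The quantity $\int_{-\ell}^\ell(|a|^2+2|u|^2)\,dY$ is non-increasing, so $\int_{-\ell}^\ell|u|^2dY$ has a limit. By Eq.~(\ref{flux}) this last quantity is integrable in time, so the limit is zero. The same holds for $w$.

\section{The position of the string}
\label{app-position}

In this appendix $|\cdot|_2$ is the $L^2$ norm in the transverse direction at fixed $(t,y)$, and $\lesssim$ denotes an inequality up to an absolute constant. We show that, for small $E$, the decomposition (\ref{frame}) exists and satisfies
\begin{gather}
\|Dv-\widetilde\cB\|\lesssim E~,\label{est-v}\\
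\big\|\sqrt\mu\,\psi_t+\langle\widetilde{\phi_t},f_0\rangle\big\|_{L^2_y}+\big\|\sqrt\mu\,\psi_y+\langle\widetilde{\phi_y},f_0\rangle\big\|_{L^2_y}\lesssim E~.\label{est-psi}
\end{gather}

Let $\delta(y)=\inf_s|\phi-\phi_K(\cdot-s)|_2$. Consider first a value of $y$ at which $|\cB|_2$ is small, and translate $x$ so that $\phi$ vanishes at $x=0$. The difference $h=\phi-\phi_K$ solves
\beq
h'+\big(\sqrt2\,\phi_K+h/\sqrt2\big)h=\cB~,\qquad h(0)=0~.
\eeq
We have $\int_0^\infty\sqrt2\,(1-\phi_K)\,dx=\log4$. As long as $|h|\leq1$ on $[0,x]$, it follows that
\beq
|h(x)|\leq4\int_0^xe^{-(x-x')/\sqrt2}\,|\cB(x')|\,dx'~.
\eeq
For small $|\cB|_2$ the right hand side stays below $1$, so the bound holds for all $x>0$. The same argument applies for $x<0$, and Young's inequality gives $\delta(y)\lesssim|\cB|_2$.

Every unit interval in $y$ contains a point where $|\cB|_2^2\leq2E$. Across the interval, $\delta$ changes by at most $\int|\phi_y|_2\,dy\leq\sqrt{2E}$. Therefore $\delta(y)\lesssim E^{1/2}$ for all $y$.

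The translates of $\phi_K$ form a smooth curve, and their distance to $\phi_K$ increases with the size of the translation. By translation invariance and the implicit function theorem, this curve has a tubular neighbourhood of uniform width in $L^2$. The nearest point defines a smooth $\psi(t,y)$, with $\langle v,f_0\rangle=0$ and $|v|_2=\delta\lesssim E^{1/2}$.

For any function $h$ orthogonal to $f_0$ we have $|Dh|_2^2=\langle h,Lh\rangle\geq\frac32|h|_2^2$, and hence
\beq
\label{gap}
|h|_2+|h'|_2+\sup|h|\lesssim|Dh|_2~.
\eeq
Now $\widetilde\cB=Dv+v^2/\sqrt2$, and $|v^2|_2\leq|v|_2\sup|v|\lesssim E^{1/2}|Dv|_2$. For small $E$ this gives $|Dv-\widetilde\cB|_2\lesssim E^{1/2}|\widetilde\cB|_2$. Integrating the square over $y$ proves Eq.~(\ref{est-v}).

Finally, differentiating the orthogonality condition gives
\beq
\psi_t\big(\mu-\langle v,\phi_K''\rangle\big)=-\sqrt\mu\,\langle\widetilde{\phi_t},f_0\rangle~,
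\eeq
and the same relation with $t$ replaced by $y$. Since $|\langle v,\phi_K''\rangle|\lesssim E^{1/2}$, Eq.~(\ref{est-psi}) follows.

\section{Proof of the error bound}
\label{app-proof}

We construct an approximate solution and then estimate its distance to $\phi$. The second step is a relative energy argument, in the spirit of \cite{Dafermos}; energy methods of this kind were applied to moving walls in \cite{Jerrard}. From now on the constants may depend on the initial envelopes, and $C$ may increase from line to line.

\subsection{The approximate solution}

The source $3\phi_K\chi_1^2$ is a finite sum of terms $F_n(T,Y)\,s_n(x)\,e^{i(k_ny-\omega_nt)}$ and their conjugates. The $F_n$ are quadratic in the envelopes, and the profiles $s_n$ are smooth and decay exponentially. The complete list, with $\Omega^2=\omega^2-k^2$, is
\begin{center}
\begin{tabular}{c|c|c|c}
$(\omega,k)$ & envelopes & parity of $s_n$ & $\Omega^2$\\ \hline
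$(0,0)$ & $|a|^2,\ |u|^2,\ |w|^2$ & odd & $0$\\
$(2\kappa,\pm2\kappa)$ & $u^2,\ w^2$ & odd & $0$\\
$(0,2\kappa)$ & $u\bar w$ & odd & $-3/2$\\
$(2\kappa,0)$ & $uw$ & odd & $3/2$\\
$(\kappa,\pm\kappa)$ & $a\bar w,\ a\bar u$ & even & $0$\\
$(3\kappa,\pm\kappa)$ & $au,\ aw$ & even & $3$\\
$(4\kappa,0)$ & $a^2$ & odd & $6$
\end{tabular}
\end{center}
In the fourth row, Eqs.~(\ref{3w}) cancel the component of $s_n$ along $f_1$. In the fifth row they cancel the component along $f_0$. We remove these components from $s_n$ and solve
\beq
(L-\Omega_n^2)R_n=-s_n~.
\eeq
In the first five rows there is a decaying solution, because either $\Omega^2$ is outside the spectrum or it is an isolated eigenvalue and $s_n$ is orthogonal to the eigenfunction. In the last two rows $\Omega^2$ is strictly inside the continuum. Every solution of the ordinary differential equation is then bounded, and we choose any of them. In all cases $R_n$ and its derivatives are bounded.

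Let $\zeta$ be a smooth function of compact support equal to $1$ near the origin. We define
\beq
\phi_a=\phi_K+\eps\chi_1+\eps^2\chi_2~,\qquad
\chi_2=\zeta(\eps x)\sum_nF_nR_n\,e^{i(k_ny-\omega_nt)}+{\rm c.c.}
\eeq
The terms of order $\eps$ and $\eps^2$ in $\cN[\phi_a]$ cancel, except for pieces proportional to $[1-\zeta(\eps x)]s_n(x)$, which are exponentially small in $1/\eps$. By Appendix \ref{app-envelopes}, all remaining terms are bounded by $C\eps^3e^{CT}$. They are confined to a length $C(1+T)/\eps$ in $y$, and in $x$ they either decay exponentially or are confined to a length $C/\eps$. Therefore
\beq
\label{residual}
\|\cN[\phi_a]\|\leq C\eps^2e^{CT}~.
\eeq

Let $U_a$ be the vector (\ref{U}) built from $\phi_a$. The envelopes themselves are uniformly bounded, and their derivatives come with extra powers of $\eps$. If $c$ is small enough, for $T\leq c\log(1/\eps)$ we thus have
\beq
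\label{small}
\sup|U_a|+\sup_y|\pa_xU_a|_2\leq C\eps~.
\eeq

The position predicted by the ansatz is $\psi_a=-\eps\cD/\sqrt\mu$. The function $\eps^2\chi_2$ and its first derivatives have norm at most $C\eps e^{CT}$. A Taylor expansion in $\psi_a$, whose linear term cancels $\eps\cD f_0$, then gives
\begin{align}
\|\phi_a(t,z+\psi_a,y)-\phi_K(z)-\eps\cA f_1(z)\|&\leq C\eps e^{CT}~,\label{shift1}\\
\|U_a(t,z+\psi_a,y)-U_0(t,z,y)\|&\leq C\eps e^{CT}~.\label{shift2}
\end{align}

\subsection{The energy estimate}

A direct calculation shows that, for any smooth $\phi$,
\beq
\label{firstorder}
\pa_tU=\cG[\phi]U+(\cN[\phi],0,0)~,\qquad
\cG[\phi]=\begin{pmatrix}0&\pa_y&\pa_x-\sqrt2\phi\\ \pa_y&0&0\\ \pa_x+\sqrt2\phi&0&0\end{pmatrix}~.
\eeq
The operator $\cG[\phi]$ is antisymmetric for every $\phi$, and it depends on $\phi$ only through a multiplication.

The hypothesis on the initial data and the Sobolev embedding $H^1\subset L^4$ give $\|U-U_0\|\leq C\eps$ at $t=0$, with $U_0$ evaluated at $x$. Hence $E\leq C\eps$, and Appendix \ref{app-position} applies at all times. The trace inequality also gives $|\phi-\phi_K|_2\leq C\eps$ for every $y$ at $t=0$, so $|\psi(0,y)|\leq C\eps$. It follows that
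\beq
\Delta(t)\equiv\|\widetilde U-U_0\|
\eeq
satisfies $\Delta(0)\leq C\eps$.

We now move the approximate solution to the true position of the string. Set $\rho=\psi-\psi_a$, and let a hat denote evaluation at $(t,x-\rho,y)$. Define $Z=U-\widehat U_a$. Since $x-\rho=z+\psi_a$, Eq.~(\ref{shift2}) gives
\beq
\label{ZDelta}
\big|\,\|Z\|-\Delta\,\big|\leq C\eps e^{CT}~.
\eeq
Applying Eq.~(\ref{firstorder}) to $\phi$ and to $\phi_a$, we obtain
\beq
\pa_tZ=\cG[\phi]Z+\big(\cG[\phi]-\cG[\widehat\phi_a]\big)\widehat U_a+(\rho_t-\rho_yS)\,\pa_x\widehat U_a-\big(\widehat{\cN[\phi_a]},0,0\big)~,
\eeq
where $S(U_1,U_2,U_3)=(U_2,U_1,0)$. The first term does not change $\|Z\|$. Using Eqs.~(\ref{residual}) and (\ref{small}) for the others,
\beq
\label{dZ}
\frac{d}{dt}\|Z\|\leq C\eps\Big(\|\phi-\widehat\phi_a\|+\|\rho_t\|_{L^2_y}+\|\rho_y\|_{L^2_y}\Big)+C\eps^2e^{CT}~.
\eeq
Only derivatives of $\rho$ appear, so the size of the displacement is never needed.

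The function $v-\eps\cA f_1$ is orthogonal to $f_0$. By Eqs.~(\ref{gap}) and (\ref{est-v}),
\beq
\|v-\eps\cA f_1\|\leq C\|Dv-\eps\cA Df_1\|\leq C(\Delta+\eps)~.
\eeq
Together with Eq.~(\ref{shift1}), this bounds $\|\phi-\widehat\phi_a\|$ by $C\Delta+C\eps e^{CT}$. Next, $\sqrt\mu\,\rho_t=\sqrt\mu\,\psi_t+\eps\cD_t$, and $\eps\cD_t$ is the $f_0$ projection of the first component of $U_0$. Eq.~(\ref{est-psi}) then gives $\|\rho_t\|_{L^2_y}\leq C(\Delta+\eps)$, and likewise for $\rho_y$. With Eq.~(\ref{ZDelta}), the inequality (\ref{dZ}) becomes
\beq
\frac{d}{dT}\|Z\|\leq C\|Z\|+C\eps e^{CT}~,\qquad \|Z(0)\|\leq C\eps~.
\eeq
Gronwall's inequality proves Eq.~(\ref{error}).

It remains to evaluate the energies. The vector $U_0$ lies in the range of the two projections that define $E_s$ and $E_w$, so $E_r\leq\Delta^2/2$. Replacing $\widetilde U$ by $U_0$ changes $E_s$ and $E_w$ by at most $C\eps^{1/2}\Delta$. For $U_0$ they are
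\begin{align}
\frac{\eps^2}{2}\int\big(\cA_t^2+\cA_y^2+\omega_s^2\cA^2\big)\,dy&=\eps\,\frac{2\omega_s^2}{g^2}\int|a|^2dY+O(\eps^2e^{CT})~,\\
\frac{\eps^2}{2}\int\big(\cD_t^2+\cD_y^2\big)\,dy&=\eps\,\frac{8\kappa^2}{g^2}\int\big(|u|^2+|w|^2\big)\,dY+O(\eps^2e^{CT})~,
\end{align}
where the terms that oscillate in $y$ have been integrated by parts. Since $8\kappa^2=2\omega_s^2$, this proves Eqs.~(\ref{energies}) and (\ref{Er}). Finally, we decrease $c$ so that $Cc<1/2$.

\section{Properties of the scattering data}
\label{app-scattering}

\subsection{The threshold}

For a solution of Eq.~(\ref{ZS}), define $\tan\vartheta=|F|/|G|$. Then
\beq
\vartheta'\leq|a_0|-\im\lambda\,\sin2\vartheta~.
\eeq
An eigenfunction takes $\vartheta$ from $0$ to $\pi/2$. This requires $\theta\geq\pi/2$ for real $\lambda$, and $\theta>\pi/2$ for $\im\lambda>0$.

If $a_0$ has constant phase, we can absorb it and take $a_0\geq0$. For $\lambda=i\eta$ the solution with $F(-\ell)=0$ is real, and its polar angle obeys $\vartheta'=a_0-\eta\sin2\vartheta$. The value $\vartheta(\ell)$ equals $\theta$ at $\eta=0$ and tends to zero as $\eta\to\infty$. If $\theta>\pi/2$, it equals $\pi/2$ for some $\eta>0$, which gives an unstable mode.

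\subsection{The trace formula}

We need Eq.~(\ref{trace}) for potentials that are only bounded, so we recall why it holds. The function $\alpha_q$ is entire and tends to $1$ at infinity in the closed upper half plane. On the real axis, $|\alpha_q|^2+|\beta_q|^2=1$. Iterating the differential equation gives
\beq
\alpha_q(i\eta)=1-\iint_{Y'<Y}\bar q(Y)q(Y')\,e^{-2\eta(Y-Y')}\,dY'dY+O(\eta^{-2})=1-\frac{1}{2\eta}\int|q|^2dY+o(\eta^{-1})~.
\eeq
On the other hand, the Poisson-Jensen formula reads
\beq
\log|\alpha_q(i\eta)|=\sum_j\log\Big|\frac{i\eta-\lambda_j}{i\eta-\bar\lambda_j}\Big|+\frac\eta\pi\int_{-\infty}^\infty\frac{\log|\alpha_q(\lambda)|}{\lambda^2+\eta^2}\,d\lambda~.
\eeq
Multiplying by $\eta$ and letting $\eta\to\infty$, with monotone convergence in the integral, gives Eq.~(\ref{trace}).

\subsection{Small seeds}

Here all quantities are evaluated at $T=0$. Write $\mathcal X=i\lambda J+Q$, with $J={\rm diag}(1,0,-1)$. The substitution $\Psi=(1+P/\lambda)\Phi$, with $P$ off-diagonal and $i[J,P]=-Q$, replaces $Q$ by a term of order $1/|\lambda|$, and $P$ vanishes at $\pm\ell$. For large $\lambda$ in the closed upper half plane we therefore have, uniformly in $\sigma\leq1$,
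\beq
\label{large}
e^{2i\lambda\ell}r_1=O(|\lambda|^{-1})~,\qquad e^{2i\lambda\ell}r_3=1+O(|\lambda|^{-1})~.
\eeq

As $\sigma\to0$, $r_1\to\beta_{a_0}$ and $e^{2i\lambda\ell}r_3\to\alpha_{a_0}$ uniformly on compact sets. By assumption $|\beta_{a_0}|<1$ on the real axis. With Eq.~(\ref{large}), dominated convergence shows that the integral term in Eq.~(\ref{final}) tends to
\beq
\label{remnant}
-\frac1\pi\int\log\big(1-|\beta_{a_0}|^2\big)\,d\lambda=\int|a_0|^2dY-4\sum_j\im\lambda_j~.
\eeq
The sum over $\lambda_*$ is non-negative, which gives the upper bound in Result 3.

By Eq.~(\ref{large}) and Hurwitz's theorem, the zeros of $r_3$ in the upper half plane converge to the $\lambda_j$. To evaluate $r_2$ near them, let $M_0(Y,Y')$ be the transfer matrix at $\sigma=0$. Its second column is $(0,1,0)^T$, so first order perturbation theory gives
\beq
r_2=\sigma\int\Big[M_0(\ell,Y)_{31}\,u_0-M_0(\ell,Y)_{33}\,\bar w_0\Big]dY+O(\sigma^2)~.
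\eeq
Let $(F,G)$ solve the differential equations in (\ref{ZS}) with $(F,G)=(1,0)$ at $Y=\ell$. Inverting a $2\times2$ matrix of unit determinant, we find $M_0(\ell,Y)_{31}=-G$ and $M_0(\ell,Y)_{33}=F$. Hence
\beq
\frac{r_2}{\sigma}\to-\int\big(Gu_0+F\bar w_0\big)\,dY
\eeq
uniformly on compact sets. At $\lambda=\lambda_j$ the pair $(F,G)$ is the eigenfunction, and the limit is $-m_j$.

For a generic seed and small $\sigma$, then, $r_2$ does not vanish near any $\lambda_j$. There are no common zeros, $a_\infty$ is linearly stable, and $\int|a_\infty|^2dY$ tends to the value (\ref{remnant}). Eq.~(\ref{energies}) turns this into Eq.~(\ref{limit}). The conservation of $N_+$ and $N_-$ shows that $\int|u|^2dY$ and $\int|w|^2dY$ each gain half of what $\int|a|^2dY$ loses.

\subsection{The uniform segment}

Let $|a_0|=h$, with constant phase, on an interval of length $\theta/h$. Setting $\lambda=h\sinh s$, the transfer matrix gives $|\beta_{a_0}|^2=\sin^2(\theta\cosh s)/\cosh^2s$. Equivalently,
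\beq
1-|\beta_{a_0}|^2=\frac{\big|1+e^{-2|s|}e^{2i\theta\cosh s}\big|^2}{\big(1+e^{-2|s|}\big)^2}~.
\eeq
We insert this in Eq.~(\ref{remnant}) and expand the logarithm of the numerator in powers of $e^{-2|s|}$. The integral of the $n$-th term is $O(n^{-2})$ uniformly in $\theta$, and it tends to zero as $\theta\to\infty$ by the Riemann-Lebesgue lemma. The denominator contributes
\beq
\frac{4h}{\pi}\int_0^\infty\cosh s\,\log\big(1+e^{-2s}\big)\,ds=\frac{4h}{\pi}\int_0^1\frac{1-\xi^2}{1+\xi^2}\,d\xi=h\Big(2-\frac4\pi\Big)~.
\eeq
Dividing by $\int|a_0|^2dY=h\theta$ gives Eq.~(\ref{box}).

\end{document}
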